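\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{parskip}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\supp}{\operatorname{supp}}

\title[On Elekes-R\'onyai type theorems]{On Elekes-R\'onyai type theorems for Hausdorff dimension: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of M.-Q. Pham: if a trivariate real analytic function $f$ is not locally of the form $g(h(x)+k(y)+l(z))$, and the Borel sets $A,B,C\subset\R$ have positive Hausdorff dimensions $\alpha,\beta,\gamma$, then
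\[
\dim_H f(A\times B\times C)\geq\min\{\alpha+\beta+\gamma-1,1\},
\]
and the image has positive Lebesgue measure when $\alpha+\beta+\gamma>2$. The theory of Fourier integral operators is replaced by one estimate, proved with the fundamental theorem of calculus and two integrations by parts.

The same estimate gives Pham's bivariate theorem, with the improved threshold $\frac32$ of Li, M.-Q. Pham, T. Pham, and Shen, and with no analysis of fold singularities.

\medskip
\noindent\textbf{Keywords.} Elekes-R\'onyai theorem, dimension expansion, transversality.

\noindent\textbf{MSC.} primary: 28A80, 42B10; secondary: 28A75.
\end{abstract}

\maketitle

\section{Introduction}

This note gives elementary proofs of the two dimension expansion theorems for real analytic functions that M.-Q. Pham \cite{Pha26} obtained from the theory of Fourier integral operators (FIOs). Apart from calculus and the identity theorem, we use only three textbook facts about Frostman measures and energies, which are stated in Section \ref{sec:background}.

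\subsection{Dimension expansion for analytic functions}
Elekes and R\'onyai \cite{ER00} showed that a real bivariate polynomial takes superlinearly many values on $n\times n$ grids, unless it has the form $g(h(x)+k(y))$ or $g(h(x)k(y))$. Raz and Zahl \cite{RZ24} proved an analogue for Hausdorff dimension and analytic functions, with a small, nonexplicit gain. In three variables, Koh, T. Pham, and Shen \cite{KPS24} proved that a nondegenerate quadratic polynomial maps $A\times B\times C$ onto a set of positive measure once the three dimensions add up to more than $2$. The main theorem of \cite{Pha26} extends this to all analytic functions outside the following class.

Let $\Omega\subset\R^n$, $n\in\{2,3\}$, be connected and open. For a real analytic $f:\Omega\to\R$, let $\Omega^*$ be the set where all first order partial derivatives of $f$ are nonzero.

\begin{definition}\label{def:special}
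The function $f$ is an \textit{analytic special form} if on every connected component of $\Omega^*$ it can be written as $g(h_1(x_1)+\dots+h_n(x_n))$, where $g,h_1,\dots,h_n$ are real analytic on open intervals.
\end{definition}

\begin{theorem}[Pham {\cite[Theorem 1.8]{Pha26}}]\label{thm:three}
Let $f$ be real analytic on $\Omega\subset\R^3$, with $f_x,f_y,f_z\not\equiv0$, and suppose that $f$ is not an analytic special form. Let $A,B,C\subset\R$ be Borel sets of dimensions $\alpha,\beta,\gamma\in(0,1]$ with $A\times B\times C\subset\Omega$.
\begin{itemize}
\item[(i)] If $\alpha+\beta+\gamma\leq2$, then $\dim_Hf(A\times B\times C)\geq\alpha+\beta+\gamma-1$.
\item[(ii)] If $\alpha+\beta+\gamma>2$, then $\calL^1(f(A\times B\times C))>0$.
\end{itemize}
\end{theorem}

Our argument also gives the bivariate theorem, in the following form.

\begin{theorem}\label{thm:two}
Let $f$ be real analytic on $\Omega\subset\R^2$, and suppose that $f$ is not an analytic special form. Let $A,B\subset\R$ be Borel sets of dimensions $\alpha,\beta\in(0,1]$ with $A\times B\subset\Omega$.
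\begin{itemize}
\item[(i)] If $\alpha+\beta\leq\frac32$, then $\dim_Hf(A\times B)\geq\alpha+\beta-\frac12$.
\item[(ii)] If $\alpha+\beta>\frac32$, then $\calL^1(f(A\times B))>0$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:known}
\begin{itemize}
\item[]
\item[(i)] Theorem \ref{thm:two} contains \cite[Theorem 1.4]{Pha26}, which has $\frac23$ and $\frac53$ in place of $\frac12$ and $\frac32$. The better exponents are due to Li, M.-Q. Pham, T. Pham, and Shen \cite{LPPS26}. Using FIO estimates, they obtain the bound $2\alpha-\frac12$ for sets of equal dimension, and absolute continuity when two Frostman exponents add up to more than $\frac32$. Our contribution is the proof, and we claim no new exponent.
\item[(ii)] The paper \cite{LPPS26} also proves $\dim_Hf(A\times A\times A)\geq\min\{\frac{3\alpha}2,1\}$, and improves on Theorem \ref{thm:two} (i) when $\alpha=\beta<1/\sqrt2$. We do not recover those bounds.
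\end{itemize}
\end{remark}

\subsection{Transversal families}
The proof of Theorem \ref{thm:three} in \cite{Pha26} adapts the method of Greenleaf, Iosevich, and Taylor \cite{GIT22}. It passes to the hypersurface $f(x,y,z)=f(x',y',z')$ in $\R^6$, splits the six variables into two groups, checks that the resulting canonical relation is nondegenerate, and applies H\"ormander's $L^2$ theorem for FIOs \cite{Hor71}. In \cite{LPPS26}, the threshold in part (ii) is recovered under a Monge-Amp\`ere condition on the same hypersurface. In two variables the canonical relation has folds, and \cite{Pha26} needs the theorem of Melrose and Taylor \cite{MT85}.

We regard $f$ instead as a family of functions of one variable, $\phi_p(x)=f(x,p)$ with $p=(y,z)$. Near a point where the Wronskian $f_yf_{xz}-f_{xy}f_z$ is nonzero, two members of the family cannot be close in both value and slope unless their parameters are close. The exponentials $e^{it\phi_p(x)}$ are then almost orthogonal as functions of $(x,t)$. This gives Theorem \ref{thm:key}, our only oscillatory integral estimate. For Theorem \ref{thm:two} we apply it to the curves $f(x,y)=f(x',y')$ in the $(y,y')$-plane.

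The ingredients have well-known sources. Theorem \ref{thm:key} is a version of Falconer's estimate for exceptional projections \cite{Fal82}, which Peres and Schlag \cite{PS00} extended to nonlinear transversal families. Related estimates appear in work of Orponen, Py\"or\"al\"a, and Yi \cite{OPY25} on transversal families of functions, and of Greenleaf, Palsson, M.-Q. Pham, and Psaromiligkos \cite{GPPP26} on pinned configurations. We prove the version we need directly, combining the inequality behind Gallagher's proof of the large sieve \cite{Gal67} with integration by parts as in \cite{Hor73}. Pham \cite{Pha25} had already treated one variable as a projection parameter, for quadratic polynomials and other functions that reduce to linear projections. The curves $f(x,y)=f(x',y')$ are used in \cite{RZ24}, and are treated as transversal families in the incidence arguments of \cite{LPPS26}.

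Section \ref{sec:background} collects facts about measures, and Section \ref{sec:key} proves the main estimate. Theorems \ref{thm:three} and \ref{thm:two} are proved in Sections \ref{sec:three} and \ref{sec:two}, and Section \ref{sec:final} contains some comments.

\subsection*{Notation}
We write $\widehat\mu(t)=\int e^{-itx}\,d\mu(x)$, and $\calL^1$ for Lebesgue measure. Subscripts on $f$ denote partial derivatives. Throughout, $I=[-\e,\e]$ and $cI=[-c\e,c\e]$. Constants in $\lesssim$ may depend on the given functions, measures, and exponents, and on $\e$, but not on points or on the scales $\lambda,\delta,r$. Constants in $O(\e)$ depend only on $f$ and the base point.

\section{Background on geometric measure theory}\label{sec:background}

\subsection{Frostman measures}
All measures are compactly supported Borel probability measures. For $0<s<1$ and a measure $\mu$ on $\R$, let $\mathcal E_s(\mu)=\iint|x-y|^{-s}\,d\mu(x)\,d\mu(y)$. We quote the following from \cite[Theorems 2.7, 2.8, and 3.10]{Mat15}.
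\begin{itemize}
\item[(F1)] If $A\subset\R$ is Borel and $s<\dim_HA$, there is a measure $\mu$ with $\supp\mu\subset A$ and $\mu([x-r,x+r])\lesssim r^s$ for all $x\in\R$, $r>0$.
\item[(F2)] If $\mathcal E_s(\mu)<\infty$, then $\dim_H\supp\mu\geq s$.
\item[(F3)] $\mathcal E_s(\mu)=c_s\int|\widehat\mu(t)|^2|t|^{s-1}\,dt$ for a constant $c_s>0$.
\end{itemize}
Call $\mu$ an \textit{$s$-measure} if
\begin{equation}\label{eq:potential}
\sup_{w\in\R}\int|w-x|^{-s}\,d\mu(x)<\infty.
\end{equation}
By (F1) with a slightly larger exponent, every Borel set of dimension greater than $s$ contains the support of an $s$-measure. An $s$-measure satisfies $\mu([x-r,x+r])\lesssim r^s$ and $\mathcal E_s(\mu)<\infty$. Its normalized restriction to an interval centered at a point of its support is again an $s$-measure.

The next lemma takes the place of \cite[Lemma 9.4]{RZ24}.

\begin{lemma}\label{lem:point}
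Let $E_1,\dots,E_n\subset\R$ be the supports of measures without atoms, and let $G\not\equiv0$ be real analytic on a connected open set $\Omega\supset E_1\times\dots\times E_n$. Then $G$ is nonzero at some point of $E_1\times\dots\times E_n$.
\end{lemma}

\begin{proof}
The sets $E_i$ have no isolated points. Take an open box in $\Omega$ centered at a point of their product. If $G$ vanished on the product, the identity theorem, applied to one variable at a time, would give $G=0$ on the box, and hence on $\Omega$.
\end{proof}

\subsection{A criterion for dimension and positive measure}
The following is a standard use of Esseen's concentration inequality \cite{Ess66}. Only the case $Z=S-S'$ is needed for Theorem \ref{thm:three}.

\begin{lemma}\label{lem:criterion}
Let $S,S'$ be independent, identically distributed random variables with values in a compact set $E\subset\R$. Let $Z$ be a real random variable with $|Z|\leq M|S-S'|$ for a constant $M\geq1$, and suppose that
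\begin{equation}\label{eq:criterion}
\int_\lambda^{2\lambda}|\Ex e^{itZ}|\,dt\lesssim\lambda^{1-u},\qquad\lambda=1,2,4,\dots.
\end{equation}
Then $\dim_HE\geq u$ if $u<1$, and $\calL^1(E)>0$ if $u>1$.
\end{lemma}

\begin{proof}
We may assume $u>0$ and $u\neq1$. The Fej\'er kernel $\int_{-1}^1(1-|\tau|)e^{i\tau z}\,d\tau=\big(\frac{\sin(z/2)}{z/2}\big)^2$ is nonnegative, and is at least $\frac12$ for $|z|\leq1$. Put $z=Z/(M\delta)$ with $0<\delta\leq1$, take expectations, and sum \eqref{eq:criterion} over $\lambda\leq1/\delta$. This gives
\[
\Prob(|S-S'|\leq\delta)\leq\Prob(|Z|\leq M\delta)\leq4M\delta\int_0^{1/\delta}|\Ex e^{itZ}|\,dt\lesssim\delta^{\min\{u,1\}}.
\]
If $u<1$, it follows that $\Ex|S-S'|^{-s}<\infty$ for all $0<s<u$, and (F2) applies to the law of $S$.

If $u>1$, let $J_1,\dots,J_N$ be the intervals $[m\delta,(m+1)\delta)$, $m\in\mathbb Z$, that meet $E$. By Cauchy-Schwarz,
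\[
1\leq N\sum_{j=1}^N\Prob(S\in J_j)^2\leq N\,\Prob(|S-S'|\leq\delta)\lesssim N\delta.
\]
So the $\delta$-neighborhood of $E$ has measure $\gtrsim1$. Since $E$ is compact, letting $\delta\to0$ gives $\calL^1(E)>0$.
\end{proof}

\section{An estimate for transversal families}\label{sec:key}

Let $P\subset\R^2$ be compact, let $(p,x)\mapsto\phi_p(x)$ be a smooth real function near $P\times2I$, and let $D=(D_1,D_2):P\times P\to\R^2$ be continuous.

\begin{definition}\label{def:transversal}
The family $\{\phi_p\}$ is \textit{$D$-transversal} if for all $p,q\in P$ one can write
\[
\phi_p-\phi_q=D_1(p,q)\,e_1+D_2(p,q)\,e_2\quad\text{on }2I,
\]
where the functions $e_1,e_2$ may depend on $p,q$, but satisfy the uniform bounds
\[
\|e_1\|_{C^3(2I)}+\|e_2\|_{C^3(2I)}\lesssim1,\qquad|e_1e_2'-e_1'e_2|\gtrsim1\quad\text{on }2I.
\]
\end{definition}

\begin{theorem}\label{thm:key}
Let $\{\phi_p\}$ be $D$-transversal, let $\mu$ be an $a$-measure on $I$, and let $\sigma$ be a measure on $P$ with $\iint|D(p,q)|^{-s}\,d\sigma(p)\,d\sigma(q)<\infty$, where $0<s\leq2$. Put $F(x,t)=\int e^{it\phi_p(x)}\,d\sigma(p)$. Then
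\begin{equation}\label{eq:key}
\int_\lambda^{2\lambda}\!\int|F(x,t)|^2\,d\mu(x)\,dt\lesssim\lambda^{2-a-s},\qquad\lambda\geq1.
\end{equation}
\end{theorem}

\begin{proof}
Since $|F|\leq1$, we may assume $\lambda\geq2/\e$. We first replace $\mu$ by Lebesgue measure. Fix $t$. The value of $|F|^2$ at $x\in I$ differs from its mean over $[x,x+1/\lambda]$ by at most its variation on that interval, so
\[
|F(x,t)|^2\leq\int_x^{x+1/\lambda}\big(\lambda|F|^2+2|F||\partial_xF|\big)\leq2\lambda\int_x^{x+1/\lambda}\big(|F|^2+\lambda^{-2}|\partial_xF|^2\big).
\]
Intervals of length $1/\lambda$ have $\mu$-measure $\lesssim\lambda^{-a}$. Hence, by Fubini's theorem,
\[
\int|F(x,t)|^2\,d\mu(x)\lesssim\lambda^{1-a}\int_{\frac32I}\big(|F|^2+\lambda^{-2}|\partial_xF|^2\big)\,dx.
\]
Fix a smooth $\chi\geq0$ that equals $1$ on $\frac32I\times[1,2]$ and is supported in the interior of $2I\times[\frac12,3]$. Integrate in $t=\lambda\tau$, insert $\chi(x,\tau)$, and expand the two squares. The left side of \eqref{eq:key} is then
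\begin{equation}\label{eq:expanded}
\lesssim\lambda^{2-a}\iint K(p,q)\,d\sigma(p)\,d\sigma(q),
\end{equation}
where
\[
K(p,q)=\iint e^{i\lambda\tau(\phi_p(x)-\phi_q(x))}\big(1+\tau^2\phi_p'(x)\phi_q'(x)\big)\chi(x,\tau)\,dx\,d\tau.
\]

Fix $p,q$ with $D=D(p,q)\neq0$; the other pairs form a null set for $\sigma\times\sigma$. Put $h=(\phi_p-\phi_q)/|D|$. Then
\[
\begin{pmatrix}h\\h'\end{pmatrix}=\begin{pmatrix}e_1&e_2\\e_1'&e_2'\end{pmatrix}\frac{D}{|D|},
\]
and the matrix has a bounded inverse, so $|h|+|h'|\gtrsim1$. The phase in $K$ is $N\psi$, where $N=\lambda|D|$ and $\psi(x,\tau)=\tau h(x)$. On $2I\times[\frac12,3]$ we have $|\nabla\psi|=|(\tau h',h)|\gtrsim1$ and $\|\psi\|_{C^3}\lesssim1$, and the amplitude in $K$ is bounded in $C^2$. Two integrations by parts, using
\[
e^{iN\psi}=\frac1{iN}\,\frac{\nabla\psi}{|\nabla\psi|^2}\cdot\nabla e^{iN\psi},
\]
give $|K|\lesssim N^{-2}$. Trivially $|K|\lesssim1$, so $|K(p,q)|\lesssim N^{-s}=\lambda^{-s}|D(p,q)|^{-s}$. Inserting this in \eqref{eq:expanded} proves \eqref{eq:key}.
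\end{proof}

\section{Dimension expansion: three variables}\label{sec:three}

We begin with smooth functions. For $f=f(x,y,z)$, put
\[
\calG=f_yf_{xz}-f_{xy}f_z.
\]
Up to sign, the three auxiliary functions of \cite{Pha26} are obtained from $\calG$ by permuting the variables.

\begin{theorem}\label{thm:smooth3}
Let $\mu_1,\mu_2,\mu_3$ be $a$-, $b$-, and $c$-measures with supports $E_1,E_2,E_3$, and put $u=a+b+c-1$. Let $f$ be smooth near $E_1\times E_2\times E_3$, with $\calG\neq0$ at some point of this set. Then $f(E_1\times E_2\times E_3)$ has dimension at least $u$ if $u<1$, and positive Lebesgue measure if $u>1$.
\end{theorem}

\begin{proof}
Translate the point to the origin. For small $\e$, let $\phi_p(x)=f(x,p)$ for $p\in P=I\times I$. Then $\phi_p-\phi_q=D_1e_1+D_2e_2$, where
\[
D=p-q,\qquad(e_1,e_2)(x)=\int_0^1(f_y,f_z)\big(x,q+\theta(p-q)\big)\,d\theta.
\]
The functions $e_1,e_2$ are bounded in $C^3(2I)$, and $e_1e_2'-e_1'e_2=\calG(0)+O(\e)$. We can therefore fix $\e$ so small that the family is $D$-transversal.

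Replace each $\mu_i$ by its normalized restriction to $I$, and let $\sigma=\mu_2\times\mu_3$. Since $|D|^{b+c}\geq|D_1|^b|D_2|^c$,
\[
\iint|D|^{-(b+c)}\,d\sigma\,d\sigma\leq\mathcal E_b(\mu_2)\,\mathcal E_c(\mu_3)<\infty.
\]
Let $S,S'$ be the values of $f$ at two independent random points with law $\mu_1\times\sigma$. By Cauchy-Schwarz and Theorem \ref{thm:key},
\[
\int_\lambda^{2\lambda}|\Ex e^{it(S-S')}|\,dt=\int_\lambda^{2\lambda}\Big|\int F(x,t)\,d\mu_1(x)\Big|^2dt\lesssim\lambda^{2-a-b-c}=\lambda^{1-u}.
\]
Now apply Lemma \ref{lem:criterion} with $Z=S-S'$.
\end{proof}

To pass to analytic functions we need the following lemma. It is the nontrivial half of \cite[Lemma 5.3]{Pha26}, where the method of characteristics is used. We give a direct proof after deducing the main theorem.

\begin{lemma}\label{lem:special3}
Let $f$ be real analytic on $\Omega\subset\R^3$. If $\calG\equiv0$ for every ordering of the variables, then $f$ is an analytic special form.
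\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:three}]
By Lemma \ref{lem:special3}, we may permute the variables, together with the sets, so that $\calG\not\equiv0$. Given $a\in(0,\alpha)$, $b\in(0,\beta)$, and $c\in(0,\gamma)$, choose $a$-, $b$-, and $c$-measures with supports in $A$, $B$, and $C$. They have no atoms, so by Lemma \ref{lem:point} they satisfy the hypothesis of Theorem \ref{thm:smooth3}. In case (i) we have $a+b+c-1<1$, and we let $(a,b,c)\to(\alpha,\beta,\gamma)$. In case (ii) we choose the exponents with $a+b+c>2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:special3}]
Fix a component $W$ of $\Omega^*$. We use the following fact.
\begin{itemize}
\item[($*$)] If $U,V$ are analytic on $W$, $\nabla U$ never vanishes, and $\nabla V$ is everywhere a multiple of $\nabla U$, then $V=g\circ U$ with $g$ analytic on the interval $U(W)$.
\end{itemize}
Indeed, taking $U$ as a local coordinate, we can cover $W$ by open balls $Q$ on which $V=g_Q\circ U$, with $g_Q$ analytic on the open interval $U(Q)$. Extend one $g_Q$ to an analytic function $g$ on the largest possible open interval $J$. If a ball $Q'$ of the cover meets a ball on which $V=g\circ U$, then $g_{Q'}=g$ on an open set, and hence on the interval $U(Q')\cap J$. By maximality $U(Q')\subset J$, and so $V=g\circ U$ on $Q'$. Since $W$ is connected, ($*$) follows.

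Write the variables as $x_1,x_2,x_3$, and put $L_{ij}=\log|f_i/f_j|$ on $W$. The hypothesis says that $\partial_kL_{ij}=0$ whenever $i,j,k$ are distinct. Since $L_{ij}-L_{ik}=L_{kj}$, the function $m_i=\partial_iL_{ij}$ does not depend on the choice of $j\neq i$. Given $k\neq i$, we may take $j$ to be the third index, and then $\partial_km_i=\partial_i\partial_kL_{ij}=0$. Thus
\begin{equation}\label{eq:split}
dL_{ij}=m_i\,dx_i-m_j\,dx_j,\qquad\partial_km_i=0\quad\text{for }k\neq i.
\end{equation}
By ($*$) with $U=x_i$, each $m_i$ is an analytic function of $x_i$ alone. Choose $h_i(x_i)$ with $h_i'=\exp\int m_i$. By \eqref{eq:split}, $L_{ij}-\log(h_i'/h_j')$ is constant on $W$, so the functions $f_i/h_i'$ are nonzero constant multiples of one another. After multiplying each $h_i$ by a nonzero constant, they are equal. Then $\nabla f$ is a multiple of $\nabla U$ for $U=\sum_ih_i(x_i)$, and ($*$) gives $f=g\circ U$ on $W$.
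\end{proof}

\section{Dimension expansion: two variables}\label{sec:two}

For $f=f(x,y)$, on the set where $f_xf_y\neq0$, put
\[
R=\frac{f_x}{f_y},\qquad\calK=\partial_x\partial_y\log|R|=\frac{RR_{xy}-R_xR_y}{R^2}.
\]
Up to normalization, $\calK$ is the Blaschke curvature used in \cite{RZ24}.

\begin{theorem}\label{thm:smooth2}
Let $\mu_1,\mu_2$ be $a$- and $b$-measures with supports $E_1,E_2$, and put $u=a+b-\frac12$. Let $f$ be smooth near $E_1\times E_2$, and suppose that $f_xf_y\neq0$ and $\calK\neq0$ at some point of this set. Then $f(E_1\times E_2)$ has dimension at least $u$ if $u<1$, and positive Lebesgue measure if $u>1$.
\end{theorem}

\begin{proof}
Translate the point to the origin. The implicit function theorem gives a smooth function $\Phi(x,v,y)$ near $0\in\R^3$ with
\begin{equation}\label{eq:implicit}
f\big(x-v,\Phi(x,v,y)\big)=f(x,y),\qquad\Phi(x,0,y)=y.
\end{equation}
Differentiating in $v$ shows that $\Phi_v(x,0,y)=R(x,y)$. For small $\e$, let $\phi_p(y)=\Phi(x,v,y)$ for $p=(x,v)\in P=I\times2I$. Let $q=(\tilde x,\tilde v)\in P$. Since $\Phi(x,0,y)$ does not depend on $x$,
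\[
\phi_p(y)-\phi_q(y)=\int_{\tilde x}^x\!\int_0^v\Phi_{xv}(\xi,\eta,y)\,d\eta\,d\xi+\int_{\tilde v}^v\Phi_v(\tilde x,\eta,y)\,d\eta.
\]
This equals $D_1e_1(y)+D_2e_2(y)$, where
\begin{align*}
D&=\big(v(x-\tilde x),\,v-\tilde v\big),\\
e_1(y)&=\int_0^1\!\int_0^1\Phi_{xv}\big(\tilde x+\theta(x-\tilde x),\theta'v,y\big)\,d\theta\,d\theta',\\
e_2(y)&=\int_0^1\Phi_v\big(\tilde x,\tilde v+\theta(v-\tilde v),y\big)\,d\theta.
\end{align*}
The functions $e_1,e_2$ are bounded in $C^3(2I)$, and
\[
e_1e_2'-e_1'e_2=(R_xR_y-R_{xy}R)(0)+O(\e)=-R(0)^2\calK(0)+O(\e).
\]
So the family is $D$-transversal if $\e$ is small. We also take $\e$ so small that $I\times I$ and $I\times\Phi(P\times I)$ lie in a square on which $|f_y|\gtrsim1$.

Replace $\mu_1,\mu_2$ by their normalized restrictions to $I$. Let $X,X',Y,Y'$ be independent, the first two with law $\mu_1$ and the last two with law $\mu_2$. Let $\sigma$ be the law of $(X,X-X')$. Since $|D|^2\geq|D_1D_2|$,
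\begin{equation}\label{eq:energy}
\iint|D|^{-2a}\,d\sigma\,d\sigma\leq\int\frac{d\mu_1(\tilde x')\,d\mu_1(\tilde x)\,d\mu_1(x')\,d\mu_1(x)}{|x-x'|^a\,|x-\tilde x|^a\,|x-x'-\tilde x+\tilde x'|^a}<\infty.
\end{equation}
Here we integrated in $\tilde x'$, then $\tilde x$, then $x'$, using \eqref{eq:potential} each time. Thus Theorem \ref{thm:key} applies to the $b$-measure $\mu_2$, with $s=2a$.

Put $S=f(X,Y)$, $S'=f(X',Y')$, and $Z=\Phi(X,X-X',Y)-Y'$. By \eqref{eq:implicit}, $S-S'=f(X',Y'+Z)-f(X',Y')$, so the mean value theorem gives $|Z|\lesssim|S-S'|$. By independence,
\[
\Ex e^{itZ}=\widehat{\mu_2}(t)\int F(y,t)\,d\mu_2(y).
\]
By (F3), $\int_\lambda^{2\lambda}|\widehat{\mu_2}|^2\,dt\lesssim\lambda^{1-b}$. Cauchy-Schwarz and Theorem \ref{thm:key} now yield
\[
\int_\lambda^{2\lambda}|\Ex e^{itZ}|\,dt\lesssim\lambda^{(1-b)/2}\,\lambda^{(2-b-2a)/2}=\lambda^{1-u},
\]
and Lemma \ref{lem:criterion} finishes the proof.
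\end{proof}

The link between $\calK$ and special forms is classical; compare \cite[Lemma 3.3]{RZ24}.

\begin{lemma}\label{lem:special2}
Let $f$ be real analytic on $\Omega\subset\R^2$. If $\calK=0$ on $\Omega^*$, then $f$ is an analytic special form.
\end{lemma}

\begin{proof}
The functions $m_1=\partial_x\log|R|$ and $m_2=-\partial_y\log|R|$ satisfy \eqref{eq:split} on each component of $\Omega^*$. Neither ($*$) nor the argument after \eqref{eq:split} depends on the number of variables.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The function $(f_xf_y)^2\calK$ is a polynomial in the derivatives of $f$. So $G=(f_xf_y)^3\calK$ extends analytically to $\Omega$ and vanishes outside $\Omega^*$. By Lemma \ref{lem:special2}, $G\not\equiv0$. Given $a\in(0,\alpha)$ and $b\in(0,\beta)$, choose $a$- and $b$-measures with supports in $A$ and $B$. By Lemma \ref{lem:point} applied to $G$, they satisfy the hypothesis of Theorem \ref{thm:smooth2}. In case (i) let $(a,b)\to(\alpha,\beta)$, and in case (ii) choose $a+b>\frac32$.
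\end{proof}

\section{Final comments}\label{sec:final}

The proof of Theorem \ref{thm:three} (ii) gives a pinned conclusion. Order the variables so that $\calG\not\equiv0$, and take $1<u'<u$ in the proof of Theorem \ref{thm:smooth3}. Multiplying \eqref{eq:key} by $\lambda^{u'-1}$ and summing over dyadic $\lambda$ shows that, for $\mu_1$-almost every $x$, one has $\int_\lambda^{2\lambda}|F(x,t)|^2\,dt\leq M_x\lambda^{1-u'}$ with $M_x<\infty$. By Lemma \ref{lem:criterion}, $f(\{x\}\times B\times C)$ has positive measure for some $x\in A$.

In Section \ref{sec:two}, all the curves with $x=x'$ coincide with the diagonal $y=y'$. This is where the fold of \cite[Lemma 4.2]{Pha26} is located. In our argument its only effect is the integrable factor $|x-x'|^{-a}$ in \eqref{eq:energy}, so there is no counterpart of the loss of $\frac16$ of a derivative.

We have treated only the Elekes-R\'onyai type theorems of \cite{Pha26}. The general results on $k$-point configuration sets in that paper are neither used nor reproved here.

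\end{document}
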